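# Pseudo-Marginal Hamiltonian Monte Carlo Runs in Almost Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pseudo-marginal methods sample exactly from a posterior using only an unbiased estimator of the likelihood. With $T$ observations, the Metropolis–Hastings version costs order $T^2$ per iteration, and its correlated variant order $T^{3/2}$. Pseudo-marginal Hamiltonian Monte Carlo (PM-HMC) was proposed to improve on these methods. Its published theory describes one trajectory, with $T$ fixed and the number $N$ of importance samples tending to infinity. We prove that it mixes in almost linear time. First, for every $N\ge2$, the extended target inherits a Poincaré inequality from the *marginal* posterior, with constants that depend neither on $T$ nor on the barriers between modes of the latent variables. This fails for $N=1$. Second, with $N$ of order $\log T$, the algorithm of Alenlöv, Doucet and Lindsten mixes from a warm start at total cost $T^{5/4}$, up to logarithmic factors. With an integrator of order $r$ the cost falls to $T^{1+1/(2r)}$. The importance weights may vanish, and the results cover strongly mixing state-space models, for which we use a smooth likelihood estimator. For locally strongly log-concave posteriors we also construct the warm start within the same budget.

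## 1 Introduction

Let $y=y_{1:T}$ be a data set and $\pi(\theta)\propto p(\theta)p(y\mid\theta)$ the posterior of a parameter $\theta\in\mathbb R^d$. We study how the cost of sampling from $\pi$ grows with $T$ when the likelihood is an intractable integral,

$$
p(y\mid\theta)=\int\prod_{t=1}^T\omega_t(\theta,x_{t-1},x_t)\,\varphi(x_t)\,dx_{1:T}. \tag{1}
$$

Here $x_t\in\mathbb R^m$, and $\varphi$ denotes the standard normal density in any dimension. The weights $\omega_t\ge0$ can be evaluated, and $\omega_1$ does not depend on $x_0$. Two large families of models have this form.

**Example: Random effects models.** The latent variables $\xi_t$ are independent with density $f_\theta$, and $y_t$ has density $g_\theta(\cdot\mid\xi_t)$. Choose an importance density $\tilde f_\theta(\cdot\mid y_t)$ and write a draw from it as $\xi_t=\gamma_t(\theta,x_t)$, with $x_t$ standard normal. Then (1) holds with $\omega_t=f_\theta(\xi_t)g_\theta(y_t\mid\xi_t)/\tilde f_\theta(\xi_t\mid y_t)$, which does not involve $x_{t-1}$.

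**Example: State-space models.** The latent variables form a Markov chain with transition density $f_\theta(\xi_t\mid\xi_{t-1})$. The same construction applies, with this density in place of $f_\theta(\xi_t)$.

Three generic samplers are available for such models.

1. Hamiltonian Monte Carlo (HMC) can be run on the joint posterior of $(\theta,x_{1:T})$. It then has to cross every energy barrier between the modes of each latent variable.
2. Pseudo-marginal Metropolis–Hastings (MH) uses an unbiased likelihood estimator built from $N$ samples per observation (Andrieu and Roberts, 2009; Andrieu et al., 2010). The log-estimator has variance of order $T/N$, so $N$ must be of order $T$ (Bérard et al., 2014; Doucet et al., 2015). Correlating successive estimators reduces this to order $\sqrt T$ for random effects models (Deligiannidis et al., 2018).
3. PM-HMC (Alenlöv et al., 2021) applies HMC to $\theta$ together with the normal variables that drive the estimator.

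Alenlöv et al. prove that, for fixed $T$ and weights bounded above and below, a PM-HMC trajectory approaches that of the ideal marginal HMC as $N\to\infty$. Their experiments suggest much more: a small $N$ appears to remove latent multimodality, even when the estimator is very noisy. They leave the choice of $N$ open, and note that particle filter estimators are too irregular for their method.

We give a quantitative explanation of these observations. Theorem 1 shows that two samples per observation make the extended target as well connected as the marginal posterior, up to a constant that is uniform in $T$. Theorem 2 bounds the mixing time of the implemented, Metropolis-adjusted algorithm. The orders in $T$ are as follows.

| Method | Samples $N$ | Cost |
|---|---|---|
| Pseudo-marginal MH | $T$ | $T^2$ per iteration |
| Correlated pseudo-marginal, random effects | $\sqrt T$ | $T^{3/2}$ per iteration |
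| PM-HMC, original integrator (Theorem 2) | $\log T$ | $T^{5/4}\operatorname{polylog}T$ in total |
| PM-HMC, integrator of order $r$ (Theorem 2) | $\log T$ | $T^{1+1/(2r)}\operatorname{polylog}T$ in total |

A single gradient of the exact log-likelihood, if it were available, would already cost order $T$.

### 1.1 Related work

To our knowledge, no mixing time bound for PM-HMC has been published. General convergence bounds for pseudo-marginal MH, such as those of Andrieu et al. (2022), depend on the tails of the whole estimator and deteriorate when $N\ll T$. For the correlated method in state-space models, Deligiannidis et al. (2018) report empirically that $N$ must be of order $T^{m/(m+1)}$.

Samplers based on conditional updates can scale linearly in $T$. Ascolani et al. (2024) prove this for Metropolis-within-Gibbs in hierarchical models. Karjalainen et al. (2024) obtain cost $T\log T$ for smoothing at a fixed parameter. We do not improve on those orders. We show that a gradient method with a single global accept–reject step comes within an arbitrarily small power of $T$ of them, including for parameter inference in state-space models.

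For HMC in dimension $D$, the $D^{1/(2r)}$ scaling of order-$r$ integrators goes back to Creutz and Gocksch (1989). Beskos et al. (2013) analyse product targets, and Mangoubi and Smith (2017) separable strongly log-concave ones. Chen et al. (2023) prove a $D^{1/4}$ bound for the leapfrog scheme under isoperimetry, and we borrow their observation that a numerical trajectory stays nearly stationary. Zhang et al. (2026) construct warm starts for HMC, and Guo et al. (2026) obtain subpolynomial query bounds with a proximal sampler. These results assume that the target is globally smooth and well connected. Our extended target may have a singular log-density, and its connectivity has to be proved.

Several other ingredients are known. Summing over all paths through pools of states is due to Neal (2003); see also Shestopaloff and Neal (2013) and Aitchison (2019). For $T=1$, the first inequality of Lemma 1 is close to a bound of Andrieu et al. (2018) for iterated importance resampling. Symmetrizing a target with a reference distribution also underlies infinite swapping (Dupuis et al., 2012; Menz et al., 2022). We combine marginal and conditional inequalities by the two-scale method of Grunewald et al. (2009).

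### 1.2 Outline of the paper

Section 2 defines the estimator and the algorithm. Section 3 states the results, Section 4 checks the assumptions on examples, and Section 5 discusses tuning and limitations. All proofs are in the appendices.

## 2 The estimator and the algorithm

### 2.1 The extended target

Let $u=(u_{t,i})$, where $t\le T$, $i\le N$ and $u_{t,i}\in\mathbb R^m$. Write $u_t=(u_{t,1},\dots,u_{t,N})$ and $[N]=\{1,\dots,N\}$. Define

$$
\hat p(y\mid\theta,u)=N^{-T}\sum_{j\in[N]^T}\prod_{t=1}^T\omega_t(\theta,u_{t-1,j_{t-1}},u_{t,j_t}). \tag{2}
$$

When $u\sim\varphi$, each product has expectation $p(y\mid\theta)$. Hence $\pi$ is the $\theta$-marginal of

$$
\bar\pi(\theta,u)\propto p(\theta)\,\hat p(y\mid\theta,u)\,\varphi(u).
$$

For random effects models, (2) is the product of importance sampling averages used by Alenlöv et al. In general, forward and backward recursions compute (2) and its gradient in $O(TN^2)$ operations. We count the evaluation of one weight or its gradient as one operation. There is no resampling, so $\hat p$ is as smooth as the weights.

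Let $\psi_\theta(x)\propto\prod_t\omega_t(\theta,x_{t-1},x_t)\varphi(x_t)$ be the posterior of the latent variables given $\theta$. Expanding (2) gives a representation of $\bar\pi$.

> **(R)** Draw $\theta\sim\pi$, $X\sim\psi_\theta$, and an independent uniform $J\in[N]^T$. Set $U_{t,J_t}=X_t$, and let all other $U_{t,i}$ be independent standard normal vectors. Then $(\theta,U)\sim\bar\pi$.

### 2.2 Splitting integrators

We use the coordinate $z=\sqrt T(\theta-\theta_*)$, for a fixed centre $\theta_*$. This amounts to giving $\theta$ the mass $T$. The position is $q=(z,u)$, the momentum is $v=(\rho,\mathbf p)$, and

$$
H(q,v)=\tfrac12|v|^2+\tfrac12|u|^2+V(q),\qquad V(q)=-\log p(\theta)-\log\hat p(y\mid\theta,u).
$$

The *drift* $\Phi^A_h$ is the exact flow of the quadratic part of $H$. It adds $h\rho$ to $z$ and rotates $(u,\mathbf p)$ through the angle $h$. The *kick* $\Phi^B_h$ replaces $v$ by $v-h\nabla V(q)$. For even $r$, set

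$$
\Phi^{(2)}_h=\Phi^A_{h/2}\circ\Phi^B_h\circ\Phi^A_{h/2},\qquad
\Phi^{(r+2)}_h=\Phi^{(r)}_{\alpha h}\circ\Phi^{(r)}_{(1-2\alpha)h}\circ\Phi^{(r)}_{\alpha h},\qquad
\alpha=\frac1{2-2^{1/(r+1)}}.
$$

The map $\Phi_h=\Phi_h^{(r)}$ is symplectic, and its composition with the momentum flip is an involution. It has order $r$: its derivatives in $h$ at $0$ agree with those of the exact flow up to order $r$ (Yoshida, 1990; Hairer et al., 2006, Section II.4). One step uses $3^{r/2-1}$ gradients.

**Algorithm 1: PM-HMC (one iteration from $q$).**

1. Draw $v\sim\varphi$.
2. Compute $(q',v')=\Phi_h^L(q,v)$. If a kick is required at a point where $\nabla V$ is undefined, stay at $q$.
3. Otherwise move to $q'$ with probability $1\wedge\exp\{H(q,v)-H(q',v')\}$.

The reversed trajectory has the same kick points, so the resulting kernel $P$ leaves $\bar\pi$ invariant. For $r=2$ and a random effects model, this is the algorithm of Alenlöv et al.

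## 3 Convergence results

Our connectivity assumption concerns the marginal posterior.

- **Assumption 1.** There is an open set $\Theta_0$ such that $\pi_0=\pi(\cdot\mid\Theta_0)$ satisfies $\operatorname{Var}_{\pi_0}F\le C_\pi\int|\nabla F|^2d\pi_0$ for all bounded $C^1$ functions $F$ on $\Theta_0$.

Let $\bar\pi_0=\bar\pi(\cdot\mid\theta\in\Theta_0)$, and let $S_\theta(x)=\sum_t\nabla_\theta\log\omega_t$ be the complete-data score. We write $x_{-t}$ for $x$ with its $t$-th entry removed.

**Theorem 1.** *Let Assumption 1 hold. Suppose that $p(y\mid\theta)>0$ on $\Theta_0$ and that the weights are $C^1$ in $\theta$. Suppose that the weights and their $\theta$-gradients grow at most polynomially in $x$, locally uniformly in $\theta$. Finally, suppose that for every $\theta\in\Theta_0$:*

- *(a) $\psi_\theta(x_t\mid x_{-t})\le A\,\varphi(x_t)$ for all $t$;*
- *(b) $\operatorname{Var}_{\psi_\theta}g\le c_\otimes\sum_t\mathbb E_{\psi_\theta}\operatorname{Var}(g\mid X_{-t})$ for all $g$, where $c_\otimes\ge1$;*
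- *(c) $\operatorname{Cov}_{\psi_\theta}(S_\theta)\preceq\sigma^2I$.*

*For $N\ge2$, put*

$$
\eta=\frac{2Ac_\otimes}{2Ac_\otimes+N-1}.
$$

*Then, for every $s>0$,*

$$
\operatorname{Var}_{\bar\pi_0}f\le(1+s)\,C_\pi\int|\nabla_\theta f|^2d\bar\pi_0+\frac{1+(1+s^{-1})\,\eta\,C_\pi\sigma^2}{1-\eta}\int|\nabla_uf|^2d\bar\pi_0. \tag{3}
$$

*This holds for all $C^1$ functions $f$ such that $f$ and $\nabla f$ grow at most polynomially in $u$, uniformly on $\Theta_0$.*

For random effects models, (b) holds with $c_\otimes=1$ by the Efron–Stein inequality, and (a) is an upper bound on the normalized weights. The weights need not be bounded below, or even continuous in $x$.

In regular models $C_\pi$ is of order $1/T$ and $\sigma^2$ is of order $T$. The product $C_\pi\sigma^2$ measures missing information relative to observed information, and it stays bounded. With $s=\sqrt\eta$, the two constants in (3) are then $C_\pi$ and $1$ up to factors $1+O(N^{-1/2})$, uniformly in $T$. These are the constants of the ideal target $\pi_0\otimes\varphi$. No bound on the variance of $\log\hat p$ is involved.

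The discretized algorithm needs some smoothness. Fix an even $r\ge2$.

- **Assumption 2.** There is $B\ge2$ such that the following hold on the ball $|\theta-\theta_*|\le3$.
  - The weights factor as $\omega_t=G_t(\theta,x_t)\,k_t(\theta,x_{t-1},x_t)$, with $0\le G_t\le B$, $\int G_t\,\varphi\ge1$ and $1\le k_t\le B$.
  - The functions $G_t$ and $k_t$ are $C^{r+3}$. Their partial derivatives up to that order are bounded by $B(1+|x_t|)^B$ and $B(1+|x_{t-1}|+|x_t|)^B$, respectively.
  - The function $\log p(\theta)$ is $C^{r+3}$, and its partial derivatives of orders $1$ to $r+3$ are bounded by $BT$.

The units of $\theta$ are arbitrary, and each $\omega_t$ may be multiplied by a constant. For random effects models we take $k_t=1$. For state-space models, the bounds on $k_t$ are the usual strong mixing condition. The function $G_t$ may vanish on large sets, so $V$ may be infinite and its derivatives unbounded.

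**Theorem 2.** *Let Assumptions 1 and 2 hold, with $\Theta_0\subset\{|\theta-\theta_*|<1\}$ and $C_\pi\le\kappa/T$. There are constants $K_1,K_2,K_3,T_0$, depending only on $(B,\kappa,r,d,m)$, with the following property. Let $T\ge T_0$, $M\ge1$ and $0<\varepsilon<1$, and suppose that $\pi(\Theta_0)\ge1-(\varepsilon/(MT))^4$. Run Algorithm 1 with*

$$
N=\Big\lceil K_1\log\frac{MT}{\varepsilon}\Big\rceil,\qquad h=N^{-K_2}\,T^{-1/(2r)},\qquad L=\big\lceil T^{1/(2r)}\big\rceil .
$$

*Then, for every initial distribution $\nu\le M\bar\pi$,*

$$
\|\nu P^n-\bar\pi\|_{\rm TV}\le\varepsilon\qquad\text{for all }n\ge N^{K_3}.
$$

*In particular, a sample within total variation distance $\varepsilon$ of $\pi$ costs $T^{1+1/(2r)}\operatorname{polylog}(MT/\varepsilon)$ operations.*

The proof has three parts. Outside a set of small probability, $V$ agrees with a potential whose derivatives decay exponentially across observations. The proposal associated with that potential smooths bounded functions. Finally, Theorem 1 implies that the energy error concentrates, and reversibility forces it to concentrate near zero.

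In the usual large-sample regime, the warm start can be constructed.

**Corollary 3.** *Let Assumption 2 hold, and let $\Theta_0$ be the open unit ball about $\theta_*$. Suppose that $\pi(\Theta_0)\ge1-e^{-T/\kappa}$, that*

$$
\kappa^{-1}T\,I\preceq-\nabla^2\log\pi\preceq\kappa T\,I\quad\text{on }\Theta_0,
$$

*and that the maximizer $\hat\theta$ of $\pi$ on $\Theta_0$ satisfies $|\hat\theta-\theta_*|\le1/2$. Let $T$ be large enough and $e^{-\sqrt T}\le\varepsilon<1$. Starting from $\theta_*$, a sample within total variation distance $\varepsilon$ of $\pi$ can be produced in $T^{1+1/(2r)}\operatorname{polylog}(T/\varepsilon)$ expected operations.*

## 4 Illustrations

### 4.1 Latent classes

Consider a mixture likelihood $p(y_t\mid\theta)=\frac12g^-_\theta(y_t)+\frac12g^+_\theta(y_t)$. Assume that the components are smooth and bounded above and below, with bounded derivatives, uniformly in $t$. Take a smooth $b\ge0$ supported in $[1,3]$ with $\int b\varphi=1/2$, and set

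$$
\omega_t(\theta,x)=g^-_\theta(y_t)\,b(-x)+g^+_\theta(y_t)\,b(x).
$$

The conditions on the weights in Assumption 2 hold. For $N=1$, the support of $\bar\pi$ has $2^T$ components. No Poincaré inequality holds, and the Hamiltonian flow never changes a class label. For $N=2$, inequality (3) holds uniformly in $T$. One sample can carry the weight while the other crosses the gap, after which they exchange roles.

### 4.2 Diffraction and mixed models

In the diffraction model of Alenlöv et al., $\omega_t$ is proportional to $\lambda^{-1}\operatorname{sinc}^2\{(y_t-\mu-\varsigma x)/\lambda\}$, with $\theta=(\mu,\log\varsigma,\log\lambda)$. Every zero of this function is an infinite energy barrier for joint HMC. The zeros also violate the lower bound on the weights in their analysis. Our conditions on the weights hold for every $r$, with $B$ depending on $\max_t|y_t|$. Any multimodality of the marginal posterior remains, and enters through $C_\pi$.

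Their logistic mixed model has random effects drawn from a Gaussian mixture. Suppose that the covariates and group sizes are bounded. Use a Gaussian importance density whose variance exceeds all component variances near $\theta_*$. The weights then have bounded derivatives of every order, and $p(y_t\mid\theta)$ is bounded below. Our conditions on the weights therefore hold uniformly in the data.

### 4.3 State-space models

Let the state space be $[0,1]^m$. Take a uniform importance density, with $\gamma_t$ the componentwise normal distribution function. Suppose that the initial, transition and observation densities are smooth, uniformly in $t$. Suppose also that the first two are bounded below, and that $\int g_\theta(y_t\mid\xi)\,d\xi$ is bounded below.

Our conditions on the weights then hold, with $k_t$ proportional to the transition density and $G_t$ to the observation density. The exponent of $T$ in Theorem 2 does not depend on $m$.

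## 5 Discussion

The results indicate how PM-HMC should be tuned. Pseudo-marginal MH needs the variance of the whole log-estimator to be bounded. PM-HMC needs only that each per-observation average stays away from zero, and logarithmically many samples ensure this. The remaining dependence on $T$ lies in the step size, and a higher-order integrator reduces it.

The analysis has limits. The dimensions $d$ and $m$ are fixed, and $B$ can be exponential in $m$, as is usual for importance sampling. State-space models must be strongly mixing. The constants and the powers of the logarithm are not optimized. The exponent $1/(2r)$ agrees with the known scaling for product targets, but we do not prove a matching lower bound.

## Appendix A Proof of the Poincaré inequality

We use representation (R), and write $R_t=(J_t,X_t)$ and $R=R_{1:T}$.

**Lemma 1.** *Fix $\theta$ and assume (a) and (b). Let $f=f(U)$ be as in Theorem 1, and put $g=\mathbb E[f\mid R]$. Then*

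$$
\operatorname{Var}g\le\eta\operatorname{Var}f,\qquad \operatorname{Var}f\le(1-\eta)^{-1}\,\mathbb E|\nabla_uf|^2.
$$

*Proof.* Given $R$, the variables $U_{t,l}$ with $l\ne J_t$ are independent. The centred conditional expectations of $f$ given each of them are therefore orthogonal, and

$$
\operatorname{Var}(f\mid R)\ge\sum_t\sum_{l\ne J_t}\operatorname{Var}\big(\mathbb E[f\mid R,U_{t,l}]\mid R\big). \tag{4}
$$

Fix $t$ and $R_{-t}$, and let $\lambda=\psi_\theta(\cdot\mid X_{-t})$. Write $g_j(a)$ for the value of $g$ at $R_t=(j,a)$. For $j\ne l$, define $h_{jl}(a,b)$ by setting $u_{t,j}=a$, $u_{t,l}=b$ and $u_{t',J_{t'}}=X_{t'}$ for $t'\ne t$, and integrating $f$ over all other coordinates against $\varphi$. Then $h_{jl}(a,b)=h_{lj}(b,a)$.

By (a), the $t$-th term of (4), averaged over $R_t$, is

$$
\frac1N\sum_{j\ne l}\iint\{h_{jl}(a,b)-g_j(a)\}^2\lambda(da)\varphi(b)\,db
\ge\frac1{AN}\sum_{j\ne l}\iint\{h_{jl}(a,b)-g_j(a)\}^2\lambda(da)\lambda(db).
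$$

Exchanging $(j,a)$ with $(l,b)$ shows that the right side is unchanged if $g_j(a)$ is replaced by $g_l(b)$. Average the two expressions and use $\alpha^2+\beta^2\ge(\alpha-\beta)^2/2$. This gives the lower bound

$$
\frac1{4AN}\sum_{j\ne l}\iint\{g_j(a)-g_l(b)\}^2\lambda(da)\lambda(db)
=\frac{N-1}{2A}\,\mathbb E_j\operatorname{Var}_\lambda g_j+\frac N{2A}\operatorname{Var}_j(\lambda g_j),
$$

where $j$ is uniform on $[N]$. The last expression is at least $\frac{N-1}{2A}\operatorname{Var}(g\mid R_{-t})$. Hence

$$
\mathbb E\operatorname{Var}(f\mid R)\ge\frac{N-1}{2A}\sum_t\mathbb E\operatorname{Var}(g\mid R_{-t}). \tag{5}
$$

Next we extend (b) from $X$ to $R$. Apply the Efron–Stein inequality in $J$, apply (b) to $\mathbb E[g\mid X]$, and use convexity of the variance to obtain

$$
\operatorname{Var}g\le\sum_t\mathbb E\operatorname{Var}(g\mid X,J_{-t})+c_\otimes\sum_t\mathbb E\operatorname{Var}\big(\mathbb E[g\mid X,J_{-t}]\mid R_{-t}\big)
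\le c_\otimes\sum_t\mathbb E\operatorname{Var}(g\mid R_{-t}).
$$

Combine this with (5) and the identity $\operatorname{Var}f=\operatorname{Var}g+\mathbb E\operatorname{Var}(f\mid R)$. We get $\operatorname{Var}g\le\eta\operatorname{Var}f$, and so $(1-\eta)\operatorname{Var}f\le\mathbb E\operatorname{Var}(f\mid R)$. The Gaussian Poincaré inequality, applied conditionally on $R$, bounds the right side by $\mathbb E|\nabla_uf|^2$. ∎

*Proof of Theorem 1.* Let $F(\theta)=\mathbb E[f\mid\theta]$. It is bounded, because (a) gives $\psi_\theta\le A^T\varphi$. A nonnegative $C^1$ function has zero gradient where it vanishes, so

$$
\nabla_\theta\hat p=\hat p\;\mathbb E[S_\theta(X)\mid\theta,U].
$$

Differentiating under the integral gives

$$
\nabla F=\mathbb E[\nabla_\theta f\mid\theta]+\operatorname{Cov}(f,S_\theta(X)\mid\theta).
$$

In the covariance we may replace $f$ by $\mathbb E[f\mid\theta,R]$. By (c) and Lemma 1, its squared norm is at most $\eta\sigma^2\operatorname{Var}(f\mid\theta)$. Therefore

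$$
|\nabla F|^2\le(1+s)\,\mathbb E[|\nabla_\theta f|^2\mid\theta]+(1+s^{-1})\,\eta\sigma^2\operatorname{Var}(f\mid\theta).
$$

Now write $\operatorname{Var}f=\operatorname{Var}F+\mathbb E\operatorname{Var}(f\mid\theta)$. Apply Assumption 1 to $F$, and the second inequality of Lemma 1 to $\operatorname{Var}(f\mid\theta)$. ∎

From here on, $C$ denotes a constant that depends only on $(B,\kappa,r,d,m)$ and may change from line to line. Since $N\ge2$, a factor $N^C$ absorbs multiplicative constants.

**Lemma 2.** *Under Assumption 2, conditions (a)–(c) hold for $|\theta-\theta_*|\le1$, with $A=B^3$, $c_\otimes\le C$ and $\sigma^2\le CT$. Consequently, in the setting of Theorem 2, $\bar\pi_0$ has Poincaré constant $C_P\le C$ in the coordinates $q$.*

*Proof.* The conditional density of $X_t$ is proportional to $G_tk_tk_{t+1}\varphi$, so it is at most $B^2G_t\varphi\le B^3\varphi$. Condition (b) is Lemma 7 in Appendix F.

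For (c), fix $x$. Let $\Lambda(x)$ be $2B$ plus the supremum of $\|\nabla^2_\theta G_t\|$ over the ball in Assumption 2. Taylor's formula gives

$$
0\le G_t-s|\nabla_\theta G_t|+\Lambda s^2/2,\qquad 0\le s\le1.
$$

Taking $s=1$ shows that $|\nabla_\theta G_t|\le\Lambda$. Taking $s=|\nabla_\theta G_t|/\Lambda$ then gives $|\nabla_\theta G_t|^2\le2\Lambda G_t$. Thus

$$
\mathbb E|\nabla_\theta\log G_t|^2\le2B^2\int\Lambda\varphi\le C.
$$

Also $\mathbb E|\nabla_\theta\log k_t|^2\le C$, because $(X_{t-1},X_t)$ has density at most $B^6\varphi$. Only the factors $G_t$, $k_t$ and $k_{t+1}$ involve $x_t$, so (b) gives $\sigma^2\le CT$.

For the last claim, use (3) with $s=1$ and $|\nabla_\theta f|^2=T|\nabla_zf|^2$. ∎

## Appendix B A regular version of the potential

Define the linear maps $\Pi_tq=(z/\sqrt T,u_{t-1},u_t)$, with $u_0=0$. They satisfy

$$
I\preceq\sum_t\Pi_t^{\top}\Pi_t\preceq2I. \tag{6}
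$$

We use the norm $|w|_*=\max_t|\Pi_tw|$, for which $|w|\le\sqrt T\,|w|_*$. Put $\bar G_t=N^{-1}\sum_iG_t(\theta,u_{t,i})$, and define the open set

$$
\mathcal O=\big\{q:\ |\theta-\theta_*|<2,\ \ |u_{t,i}|<2\sqrt N,\ \ \bar G_t>1/4\ \text{ for all }t,i\big\}.
$$

**Lemma 3.** *There is a bounded $C^{r+3}$ function $\tilde V$ on the whole position space that equals $V$ on $\mathcal O$ and satisfies:*

1. *$\|\nabla^2\tilde V\|\le N^C$ in operator norm, and $\|\nabla^3\tilde V[w]\|_F\le N^C|w|$ in Frobenius norm;*
2. *$|D^k\nabla\tilde V[w_1,\dots,w_k]|_*\le N^C\prod_i|w_i|_*$ for $0\le k\le r+2$.*

*Proof.* **Construction.** In the prior and the weights, replace $\theta$ by its image under a smooth map into the ball of radius $3$ that is the identity on the ball of radius $2$. Truncate each $u_{t,i}$ in the same way, with radii $3\sqrt N$ and $2\sqrt N$. These maps can be chosen with derivatives bounded by $C$.

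Choose a smooth bounded $\chi\ge0$ with $\chi(a)=0$ for $a\ge1/4$, and $a+\chi(a)\ge1/8$ for $a\ge0$. Using the truncated arguments, set

$$
W_t(i',i)=\{G_t(\theta,u_{t,i})+\chi(\bar G_t)\}\,k_t(\theta,u_{t-1,i'},u_{t,i}).
$$

Define $\tilde V$ like $V$, with $W_t$ in place of $\omega_t$. Each $W_t$ is a function of $b_t=\Pi_tq$, and its derivatives of orders $0$ to $r+3$ are bounded by $N^C$. The factor in braces has average at least $1/8$ over $i$.

**Decay of mixed derivatives.** Treat $b_1,\dots,b_T$ as independent variables, and put

$$
\mathcal L(b_{1:T})=\log\sum_j\prod_tW_t(j_{t-1},j_t).
$$

We claim that there is $\varrho<1$, depending only on $B$ and $r$, such that for $1\le k\le r+3$,

$$
\|\partial_{b_{t_1}}\cdots\partial_{b_{t_k}}\mathcal L\|_F\le N^C\varrho^{\,\max_it_i-\min_it_i}. \tag{7}
$$

Let $\mathcal M=\{t_1,\dots,t_k\}$, and let $\mathbb P'$ be the law on $[N]^T$ proportional to $\prod_{t\notin\mathcal M}W_t$. Up to a term that does not depend on $(b_t)_{t\in\mathcal M}$,

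$$
\mathcal L=\log\mathbb E'\prod_{t\in\mathcal M}W_t.
$$

Given the other indices, every value of $(j_t)_{t\in\mathcal M}$ has $\mathbb P'$-probability at least $B^{-k}N^{-|\mathcal M|}$. Hence $\mathbb E'\prod_{t\in\mathcal M'}W_t\ge(8B)^{-k}$ for every $\mathcal M'\subset\mathcal M$.

Each entry of the derivative in (7) is a fixed polynomial in $(\mathbb E'\prod_{\mathcal M}W_t)^{-1}$ and in expectations of derivatives of $\prod_{\mathcal M}W_t$. It is therefore bounded by $N^C$. The number of entries is also at most $N^C$.

Now let $\Delta$ be the largest gap between consecutive points of $\mathcal M$, and suppose that $\Delta\ge2$. Split $\mathcal M$ at this gap. By Lemma 7(i), the joint law of the indices used by the two parts is within total variation distance $(1-1/B)^{\Delta-1}$ of the product of its marginals. Under the product law, the logarithm is a sum of two terms, each depending on one part only, so the mixed derivative vanishes. All arguments of the polynomial are bounded by $N^C$ under both laws. The derivative under $\mathbb P'$ is thus at most $N^C(1-1/B)^{\Delta-1}$. Since $k\Delta\ge\max t_i-\min t_i$, this proves (7).

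**Conclusion.** Write the log-prior as a sum of $T$ equal terms, one attached to each $b_t$. Then

$$
D^k\tilde V[w_1,\dots,w_k]=\sum_{t_1,\dots,t_k}\mathcal T_{t_1\dots t_k}[\Pi_{t_1}w_1,\dots,\Pi_{t_k}w_k],
$$

where the tensors $\mathcal T$ obey the bound (7). With one index fixed, the sum of their norms over the other indices is at most $N^C$.

The Hessian bound follows from the Cauchy–Schwarz inequality and (6). In the same way, for any matrix $\mathsf M$,

$$
|D^3\tilde V[\mathsf M,w]|\le N^C\Big(\sum_{s,s'}\|\Pi_s\mathsf M\Pi_{s'}^\top\|_F^2\Big)^{1/2}\Big(\sum_t|\Pi_tw|^2\Big)^{1/2}\le N^C\|\mathsf M\|_F\,|w|.
$$

This proves part 1.

The vector in part 2 has the form $\sum_t\Pi_t^\top a_t$, with $|a_t|\le N^C\prod_i|w_i|_*$. Since $\|\Pi_s\Pi_t^\top\|\le T^{-1}+\mathbf 1_{|s-t|\le1}$, its $*$-norm is at most $4\max_t|a_t|$. ∎

Let $\tilde H$ and $\tilde\Phi_h$ be the Hamiltonian and the integrator built from $\tilde V$. Put $\tau=hL$. With the parameters of Theorem 2,

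$$
N^{-K_2}\le\tau\le2N^{-K_2}.
$$

In the next two appendices, $K_1$ and $K_2$ are taken large enough.

## Appendix C Smoothing by the proposal

Let $\mathsf q(q,v)$ be the position component of $\tilde\Phi_h^L(q,v)$. Let $Q(q,\cdot)$ be its law when $v\sim\varphi$.

**Lemma 4.** *For every bounded measurable $f$,*

$$
\operatorname{Var}_{\bar\pi_0}(Qf)\le\frac{17\,C_P}{\tau^2}\int\operatorname{Var}_{Q(q,\cdot)}(f)\,\bar\pi_0(dq).
$$

*Proof.* Both sides are continuous in $f\in L^2(\bar\pi_0Q)$. We may therefore assume that $f$ is smooth, with bounded gradient.

The signed durations of the drifts sum to $\tau$. The absolute durations of all drifts and kicks sum to at most $C\tau$. Consider a first variation $(\delta q,\delta v)$, started at any stage of the trajectory from $(\delta q_0,\delta v_0)$. Put $\alpha=\sup|\delta q|$ and $\beta=\sup|\delta v-\delta v_0|$, with suprema over the rest of the trajectory. By Lemma 3,

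$$
\beta\le N^C\tau\alpha,\qquad \alpha\le|\delta q_0|+C\tau(|\delta v_0|+\beta).
$$

For large $K_2$, it follows that

$$
\alpha\le C(|\delta q_0|+\tau|\delta v_0|). \tag{8}
$$

If the variation starts at the beginning, its final position differs from $\delta q_0+\tau\delta v_0$ by at most $C\tau\beta\le\frac12(|\delta q_0|+\tau|\delta v_0|)$. Thus $\|\partial_q\mathsf q\|\le2$ and $\|(\partial_v\mathsf q)^{-1}\|\le2/\tau$.

Fix a unit vector $a$, and put $w=(\partial_v\mathsf q)^{-1}(\partial_q\mathsf q)a$. Then $|w|\le4/\tau$ and $D\mathsf q[(a,-w)]=0$. Differentiating this identity in $v$ gives

$$
(\partial_v\mathsf q)\,\nabla_vw=D^2\mathsf q[(a,-w),(0,\cdot)].
$$

Drifts are linear, so the right side is a sum over kicks. A kick of duration $s$ inserts the matrix $-s\nabla^3\tilde V[\delta q]\,\mathsf B$ into the momentum, and this is then propagated to the final position. Here $\delta q$ is the variation in direction $(a,-w)$ at that kick, and $\mathsf B$ is the derivative of the kick position in $v$.

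By (8), $|\delta q|\le C$ and $\|\mathsf B\|\le C\tau$, and the propagation has operator norm at most $C\tau$. Lemma 3 now bounds the Frobenius norm of the sum by $N^C\tau^3$. Hence $\|\nabla_vw\|_F\le N^C\tau^2\le1/\tau$.

Let $Z=v\cdot w-\operatorname{div}_vw$. Gaussian integration by parts gives $\mathbb EZ=0$ and

$$
\mathbb EZ^2=\mathbb E|w|^2+\mathbb E\operatorname{tr}\{(\nabla_vw)^2\}\le17/\tau^2.
$$

It also gives

$$
a\cdot\nabla Qf=\mathbb E[w\cdot\nabla_v(f\circ\mathsf q)]=\mathbb E[(f(\mathsf q)-Qf)\,Z].
$$

Therefore $|\nabla Qf|^2\le17\tau^{-2}\operatorname{Var}_{Q(q,\cdot)}f$. The claim follows from Lemma 2. ∎

## Appendix D Control of the acceptance probability

For $\zeta=(q,v)$, write $\|\zeta\|_*=|q|_*+|v|_*$. The energy error of one step of size $s$ is

$$
\mathcal E_s(\zeta)=\tilde H(\tilde\Phi_s\zeta)-\tilde H(\zeta).
$$

**Lemma 5.** *For $0\le s\le h$,*

$$
|\nabla\mathcal E_s(\zeta)|\le N^C\sqrt T\,s^{r+1}(1+\|\zeta\|_*)^{r+2}.
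$$

*Proof.* Let $\mathsf X=\mathbb J\nabla\tilde H$ be the Hamiltonian vector field, where $\mathbb J$ is the standard symplectic matrix. Put

$$
\mathcal D_s(\zeta)=\mathsf X(\tilde\Phi_s\zeta)-D\tilde\Phi_s(\zeta)\,\mathsf X(\zeta).
$$

Symplecticity means that $D\tilde\Phi_s^\top\mathbb J^{-1}D\tilde\Phi_s=\mathbb J^{-1}$. It follows that

$$
\nabla\mathcal E_s=D\tilde\Phi_s^\top\,\mathbb J^{-1}\mathcal D_s.
$$

Since $h\|\nabla^2\tilde V\|\le1$, we have $\|D\tilde\Phi_s\|\le C$. Hence $|\nabla\mathcal E_s|\le C\sqrt T\,\|\mathcal D_s\|_*$.

If $\tilde\Phi_s$ is replaced by the exact flow, $\mathcal D_s$ vanishes identically. The derivatives of the two maps in $s$ at $0$ agree up to order $r$, as functions of $\zeta$. Therefore $\partial_s^k\mathcal D_s|_{s=0}=0$ for $k\le r$.

The map $\tilde\Phi_s$ is a composition of a fixed number of drifts and kicks. Drifts are linear, with generator bounded in $\|\cdot\|_*$. Kicks are affine in $s$, and Lemma 3(2) bounds their derivatives in the same norm. The chain rule gives

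$$
\|\partial_s^{r+1}\mathcal D_s\|_*\le N^C(1+\|\zeta\|_*)^{r+2}.
$$

Taylor's formula completes the proof. ∎

Let $\delta=(\varepsilon/(MT))^4$. We may assume that $\delta\le1/20$. Put $\mu=\bar\pi\otimes\varphi\propto e^{-H}$ and $\mu_0=\bar\pi_0\otimes\varphi$.

**Lemma 6.** *Outside a set of $\mu$-probability at most $3eL\delta$, we have $\Phi_h^L\zeta=\tilde\Phi_h^L\zeta$ and $H(\Phi^L_h\zeta)\le H(\zeta)+1$.*

*Proof.* **Step 1: a good set.** Define

$$
\mathcal G=\big\{\zeta:\ \theta\in\Theta_0,\ \ |v|_*\le N,\ \ |u_{t,i}|\le\sqrt N,\ \ \bar G_t\ge1/2\ \text{ for all }t,i\big\}.
$$

By (R) and Lemma 2, the law of $U_t$ given $\theta\in\Theta_0$ has density at most $B^3\varphi$. Under $\varphi$, $\bar G_t$ is an average of $N$ independent variables in $[0,B]$ with mean at least $1$. Chernoff's bound gives $\bar G_t<1/2$ with probability at most $e^{-N/(8B)}$.

Together with Gaussian tail bounds, this yields $\mu_0(\mathcal G^c)\le CTe^{-N/C}\le\delta$ for large $K_1$. Hence $\mu(\mathcal G^c)\le2\delta$.

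During one step of size $s\le h$ from $\zeta\in\mathcal G$, the position moves by at most $hN^C$ in $|\cdot|_*$. For large $K_2$, every intermediate position therefore lies in $\mathcal O$. Thus, on $\mathcal G$, we have $\tilde\Phi_s=\Phi_s$, and $\mathcal E_s$ is the true energy error.

**Step 2: concentration.** By Lemma 2 and tensorization, $\mu_0$ has Poincaré constant $C_1=\max(C_P,1)$. For a centred $f$ and $b\ge4$, apply the Poincaré inequality to $|f|^{b/2}$ and use Hölder's inequality. This gives

$$
\|f\|_b^2\le\|f\|_{b/2}^2+\tfrac14C_1b^2\,\|\nabla f\|_b^2.
$$

By iteration, $\|f\|_b\le b\sqrt{C_1}\,\|\nabla f\|_b$ whenever $b$ is a power of two.

Choose such a $b$ in $[N,2N)$. For large $K_1$, we have $b\ge\log T$ and $e^{-b}\le\delta$. The density bound in Step 1 shows that the $L^{b(r+2)}(\mu_0)$ norm of $\|\zeta\|_*$ is at most $N^C$, because the maximum over $t$ costs only a factor $T^{1/b}\le e$.

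Let $\bar{\mathcal E}_s=\int\mathcal E_s\,d\mu_0$. Lemma 5 and Markov's inequality give, for $0\le s\le h$,

$$
\mu_0\big(|\mathcal E_s-\bar{\mathcal E}_s|>\lambda\big)\le\delta,\qquad\lambda=N^C\sqrt T\,h^{r+1}.
$$

Since $\sqrt T\,h^r=N^{-rK_2}$ and $hL\le1$, we have $2\lambda L\le1$ for large $K_2$. The set

$$
E_s=\mathcal G\cap\{|\mathcal E_s-\bar{\mathcal E}_s|\le\lambda\}
$$

satisfies $\mu(E_s^c)\le3\delta$.

**Step 3: the mean is small.** Let $\Psi_s$ be $\tilde\Phi_s$ followed by the momentum flip. It is a volume-preserving involution, and $\mathcal E_s\circ\Psi_s=-\mathcal E_s$.

Suppose that $|\bar{\mathcal E}_s|\le1$. Then $|\mathcal E_s|\le3/2$ on $E_s$, so

$$
\mu(\Psi_sE_s)=\int_{E_s}e^{-\mathcal E_s}\,d\mu\ge e^{-3/2}(1-3\delta)>3\delta.
$$

Hence some $\zeta\in E_s$ also has $\Psi_s\zeta\in E_s$. Both $\mathcal E_s(\zeta)$ and $-\mathcal E_s(\zeta)$ are then within $\lambda$ of $\bar{\mathcal E}_s$. It follows that $|\bar{\mathcal E}_s|\le\lambda\le1/2$.

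The function $s\mapsto\bar{\mathcal E}_s$ is continuous by dominated convergence, and it vanishes at $0$. We have just shown that its absolute value never lies in $(1/2,1]$. Therefore $|\bar{\mathcal E}_h|\le\lambda$, and $|\mathcal E_h|\le2\lambda$ on $E_h$.

**Step 4: the whole trajectory.** For $0\le\ell<L$, let $F_\ell$ be the set of $\zeta$ for which $\ell$ is the first index with $\tilde\Phi_h^\ell\zeta\notin E_h$. On $F_\ell$,

$$
H(\tilde\Phi_h^\ell\zeta)\le H(\zeta)+2\lambda\ell\le H(\zeta)+1.
$$

Volume preservation gives $\mu(F_\ell)\le e\,\mu(E_h^c)\le3e\delta$. Outside $\bigcup_\ell F_\ell$, all $L$ steps start in $E_h$, and both assertions hold. ∎

## Appendix E Proofs of the mixing results

*Proof of Theorem 2.* Let $f$ take values in $[0,1]$. In this proof, variances without a subscript are taken under $\bar\pi$.

Let $\beta(q)$ be the probability, over $v\sim\varphi$, of the exceptional set in Lemma 6. Outside that set, the proposal of Algorithm 1 equals $\mathsf q(q,v)$ and is accepted with probability at least $e^{-1}$. Hence

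$$
\operatorname{Var}_{Q(q,\cdot)}f+\{Qf(q)-Pf(q)\}^2=\int\{f(q')-Pf(q)\}^2\,Q(q,dq')\le e\operatorname{Var}_{P(q,\cdot)}f+\beta(q).
$$

Let $I$ be the integral of the left side against $\bar\pi$. Invariance of $\bar\pi$ and Lemma 6 give

$$
I\le e\,\{\operatorname{Var}f-\operatorname{Var}(Pf)+3L\delta\}.
$$

On the other hand, $\pi(\Theta_0^c)\le\delta$ and $\pi(\Theta_0)\bar\pi_0\le\bar\pi$. By Lemma 4,

$$
\operatorname{Var}(Pf)\le\delta+2\pi(\Theta_0)\Big\{\operatorname{Var}_{\bar\pi_0}(Qf)+\int(Pf-Qf)^2d\bar\pi_0\Big\}
\le\delta+2\Big(\frac{17C_P}{\tau^2}+1\Big)I.
$$

Put $\Gamma=2e(17C_P/\tau^2+1)$, so that $\Gamma\le N^{C+2K_2}$. The last two displays imply

$$
\operatorname{Var}(Pf)\le\frac{\Gamma}{1+\Gamma}\,(\operatorname{Var}f+4L\delta).
$$

The function $Pf$ again takes values in $[0,1]$, so we can iterate:

$$
\operatorname{Var}(P^nf)\le e^{-n/(1+\Gamma)}+4\Gamma L\delta.
$$

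For $\nu\le M\bar\pi$, the Cauchy–Schwarz inequality gives $|\nu P^nf-\bar\pi f|^2\le M\operatorname{Var}(P^nf)$. Thus

$$
\|\nu P^n-\bar\pi\|_{\rm TV}^2\le Me^{-n/(1+\Gamma)}+4M\Gamma L\delta.
$$

The first term is at most $\varepsilon^2/2$ for $n\ge N^{K_3}$, if $K_3$ is large enough.

For the second term, $\Gamma$ is bounded by a fixed power of $1+\log(MT/\varepsilon)$, up to a constant, and hence by $CMT/\varepsilon$. Also $L\le2T$. The second term is therefore at most $C\varepsilon^3/T^2$, which is at most $\varepsilon^2/2$ for $T\ge T_0$.

Finally, each iteration uses $3^{r/2-1}L$ gradients, and each gradient costs $O(TN^2)$ operations. ∎

*Proof of Corollary 3.* The Brascamp–Lieb inequality on the convex set $\Theta_0$ gives Assumption 1 with $C_\pi=\kappa/T$. It remains to construct a warm start.

**Sampling from $\psi_\theta$.** Start from the product law proportional to $\prod_tG_t\varphi$, which can be sampled by rejection. Its relative entropy with respect to $\psi_\theta$ is at most $T\log B$. Then run the random-scan Gibbs sampler. Each update can be done exactly by rejection from $\varphi$, using at most $B^3$ proposals on average.

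By convexity and the entropy case of Lemma 7(ii), each update multiplies the relative entropy by at most $1-1/(c_\otimes T)$. By Pinsker's inequality, total variation error $\varepsilon'$ costs $O(T\log(T/\varepsilon'))$ expected operations. We need only polylogarithmically many draws. We may therefore treat them as exact, at a total error of $\varepsilon/3$.

**Locating the mode.** Starting from $\theta_*$, draw $X\sim\psi_\theta$ and update

$$
\theta\leftarrow\theta+(\kappa T)^{-1}\{\nabla\log p(\theta)+S_\theta(X)\}.
$$

Then project onto the closed ball of radius $3/4$ about $\theta_*$, and repeat. The term in braces has mean $\nabla\log\pi(\theta)$, and its total variance is at most $CT$ by Lemma 2. Each iteration therefore multiplies $\mathbb E|\theta-\hat\theta|^2$ by at most $(1-\kappa^{-2})^2$ and adds at most $C/T$.

After $C\log T$ iterations, $\mathbb E|\theta-\hat\theta|^2\le C/T$. The coordinatewise median $\tilde\theta$ of $C\log(3/\varepsilon)$ independent runs satisfies $|\tilde\theta-\hat\theta|\le C/\sqrt T$ with probability at least $1-\varepsilon/3$.

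**The initial state.** On that event, the Hessian bounds give $\pi(\theta)\ge T^{d/2}/C$ on the ball of radius $T^{-1/2}$ about $\tilde\theta$. Draw $\theta$ uniformly from this ball, and draw $U$ given $\theta$ by (R). The resulting law is at most $M\bar\pi$, with $M\le C$.

For large $T$, we have $e^{-T/\kappa}\le(\varepsilon/(3MT))^4$. Apply Theorem 2 with accuracy $\varepsilon/3$. ∎

## Appendix F Auxiliary results

Tensorization inequalities of the following kind are familiar for spin systems; see Caputo et al. (2015). We include a proof for inhomogeneous chains on general state spaces. Below, $\mathsf H$ denotes either the variance or the entropy $\operatorname{Ent}g=\mathbb E[g\log g]-\mathbb Eg\log\mathbb Eg$.

**Lemma 7.** *Let $\psi(dx)\propto\prod_t\lambda_t(dx_t)\prod_{t\ge2}k_t(x_{t-1},x_t)$, where the $\lambda_t$ are probability measures and $1\le k_t\le B$.*

- *(i) The law $\psi$ is that of a Markov chain whose kernels satisfy $B^{-1}\nu_t\le P_t(x,\cdot)\le B\nu_t$, for some probability measures $\nu_t$.*
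- *(ii) There is $c_\otimes$, depending only on $B$, such that $\mathsf H(g)\le c_\otimes\sum_t\mathbb E\,\mathsf H(g\mid X_{-t})$.*

*Proof.* For (i), let $\nu_t$ be $\lambda_t$ reweighted by the integral of all later factors. Then $P_t(x,dx')\propto k_t(x,x')\nu_t(dx')$, and the bounds follow.

For (ii), recall that $\mathsf H$ is convex, obeys the chain rule and tensorizes over product measures. For a finite measure $\nu$ and a $\sigma$-field $\mathcal F$, define

$$
\mathsf H_\nu(g\mid\mathcal F)=\inf_c\int\mathsf D(g,c)\,d\nu.
$$

The infimum is over $\mathcal F$-measurable $c$, and $\mathsf D(g,c)$ is $(g-c)^2$ for the variance and $g\log(g/c)-g+c$ for the entropy. For a probability measure, this equals $\mathbb E\,\mathsf H(g\mid\mathcal F)$. Since $\mathsf D\ge0$, it is monotone and homogeneous in $\nu$.

**A polynomial bound.** Let $c_n$ be the best constant in (ii) over all such chains of length at most $n$, so that $c_1=1$. Deleting the middle factor $k_t$ gives a product $\nu$ of two halves, with $\nu/Z\le\psi\le B\nu/Z$ for some $Z>0$. Tensorization under $\nu$ and monotonicity give

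$$
\mathsf H_\psi(g)\le B\,\{\mathsf H_\psi(g\mid\text{left half})+\mathsf H_\psi(g\mid\text{right half})\}.
$$

Conditioning on the variables outside an interval leaves a chain of the same class. Hence $c_n\le Bc_{\lceil n/2\rceil}$, and so $c_n\le Bn^{\log_2B}$.

**A uniform bound.** With $g_t=\mathbb E[g\mid X_{1:t}]$, the chain rule reads

$$
\mathsf H(g)=\sum_t\mathbb E\,\mathsf H(g_t\mid X_{1:t-1}).
$$

By (i), we can write $P_s=B^{-1}\nu_s+P_s'$, with $0\le P'_s\le(1-B^{-2})P_s$. Realize the chain by choosing between these two parts at each step. Say that it regenerates when $\nu_s$ is chosen.

Fix $t$. Let $t+\ell+1$ be the first regeneration time after $t$, with $\ell=T-t$ if there is none. The pair $Y=(\ell,X_{t+\ell+1:T})$ is independent of $X_{1:t}$. Convexity and the chain rule therefore give

$$
\mathbb E\,\mathsf H(g_t\mid X_{1:t-1})\le\mathbb E\,\mathsf H(g\mid X_{1:t-1},Y).
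$$

The law of $X$, restricted to a given value of $\ell$, is at most $(1-B^{-2})^\ell\psi$. By monotonicity, the right side is at most

$$
\sum_{\ell=0}^{T-t}(1-B^{-2})^\ell\,\mathsf H_\psi(g\mid X_{1:t-1},X_{t+\ell+1:T})
\le\sum_{\ell=0}^{T-t}(1-B^{-2})^\ell\,c_{\ell+1}\sum_{s=t}^{t+\ell}\mathbb E\,\mathsf H(g\mid X_{-s}).
$$

Summing over $t$ proves (ii), with

$$
c_\otimes=B\sum_{\ell\ge0}(\ell+1)^{1+\log_2B}(1-B^{-2})^\ell<\infty. \qquad∎
$$
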